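\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\rh}{r_{\rm h}}
\newcommand{\SBH}{S_{\rm BH}}
\newcommand{\ceff}{c_{\rm eff}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathsf S}

\title{Islands in Schwarzschild black holes with all partial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We locate the island of the asymptotically flat Schwarzschild black hole in $D\ge4$ dimensions, keeping every partial wave and its exact greybody factor. For the eternal black hole, the late-time island ends where the s-wave approximation predicts, provided that the central charge is replaced by a function $\ceff(b)$ of the inner radius $b$ of the radiation region. This function is non-increasing for any matter theory. For free massless fields we find its large-$b$ limit in closed form, as a universal average of squared transmission amplitudes at frequencies with imaginary part $\pi T_{\rm H}$. For an evaporating black hole the same method gives the entropy of the outgoing modes as an explicit Fredholm determinant, and the quantum extremal surface as the root of a monotonic function. We also obtain the Page time, and the scrambling time including its constant term.
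}

\begin{document}
\maketitle

\section{Introduction and strategy}
\label{sec:intro}

If black holes evolve unitarily, the entropy of their radiation must follow a Page curve \cite{Page}. Such a curve is produced by the island formula \cite{Penington,AEMM,AMMZ,AMM,replica},
\begin{equation}
S(R)=\min\,\mathrm{ext}_I\left[\frac{{\rm Area}(\partial I)}{4G_{\rm N}}+S_{\rm matter}(R\cup I)\right].
\label{island}
\end{equation}
Hashimoto, Iizuka and Matsuo \cite{HIM} applied it to the eternal Schwarzschild black hole in $D\geq4$. With $R=R_+\cup R_-$ the region $r>b$ on both sides, they found an island that ends just outside the horizon. For $b$ near the horizon they used the entropy of a thin slab in flat space. For large $b$ they assumed that the matter can be replaced by its s-wave, propagating as a two-dimensional conformal field without scattering. No small parameter justifies this assumption, since the Hawking quanta have wavelengths comparable to the width of the potential barrier.

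The slab regime has since been studied further \cite{Matsuo,BP}, and both approximations have been carried over to general static black holes \cite{He}. There are general existence arguments for islands \cite{finder,apologia}, and a numerical construction for holographic matter \cite{AMS}. Less is known about the barrier. For an evaporating black hole with greybody factors, Penington showed that a quantum extremal surface exists but could not compute its position \cite{Penington}. Hollowood, Kumar, Legramandi and Talwar located it up to null time shifts of order $1/T_{\rm H}$ \cite{HKLT}. The closest earlier work is that of Kruthoff, Mahajan and Murdia \cite{KMM}, who treated perturbatively a two-dimensional fermion at zero temperature with a frequency-independent transmission coefficient. They conjectured that the surface moves monotonically with the greybody factor at finite temperature as well. To our knowledge, the position of the island has not been computed with the actual Schwarzschild barriers. We compute it here.

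The background is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2,\qquad f=1-\frac{\rh^{D-3}}{r^{D-3}},\qquad \kappa=2\pi T_{\rm H}=\frac{D-3}{2\rh}.
\end{equation}
We normalize the tortoise coordinate $x=\int dr/f$ by $e^{2\kappa x}\simeq(r-\rh)/\rh$ near the horizon, and set $u=t-x$, $v=t+x$, $U=-e^{-\kappa u}$, $V=e^{\kappa v}$. The boundary of $R_+$ is the sphere $(t_b,b)$, with coordinates $x_b,u_b,v_b,U_b$. The boundary of $R_-$ is the mirror image of $(-t_b,b)$. Until section~\ref{sec:evap} the matter is in the Hartle--Hawking state.

A free massless field splits into \emph{channels} $j$. A channel is a real partial wave of a minimally coupled scalar, one polarization of a Maxwell partial wave in $D=4$, or a two-component partial wave of a Dirac field. It obeys
\begin{equation}
(\partial_t^2-\partial_x^2+\cV_j)\phi=0\qquad\text{or}\qquad i\partial_t\psi=(-i\sigma_3\partial_x+W_j\sigma_1)\psi ,
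\label{wave}
\end{equation}
with $\cV_j,W_j\ge0$ given in appendix~\ref{app:T}. Without its barrier, each channel would be a conformal field with $c=1$. Sums over $j$ include degeneracies. The waves leaving the past horizon (up) and past null infinity (in) scatter into waves reaching future null infinity (out) and the future horizon (down) \cite{scattering}:
\begin{equation}
a_{\rm out}=\cT_j(\omega)\,a_{\rm up}+\cR_j(\omega)\,a_{\rm in},\qquad \gamma_j(\omega)\equiv|\cT_j|^2=1-|\cR_j|^2 .
\label{scat}
\end{equation}
Here $\gamma_j$ is the greybody factor.

We make three assumptions.
\begin{itemize}
\item[(i)] As in ref.~\cite{HIM}, eq.~\eqref{island} holds, with a spherical island and matter on the fixed background. We take $G_{\rm N}\to0$ at fixed $b/\rh$. For the debate on eq.~\eqref{island} in massless gravity, see refs.~\cite{Geng,apologia}.
\item[(ii)] As in ref.~\cite{HIM}, the two shells between the island and $R_\pm$ are uncorrelated at late times.
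\item[(iii)] The renormalized matter entropy is continuously differentiable in the position of $\partial I$, as the extremization presupposes, and its partial-wave sum may be differentiated term by term.
\end{itemize}
Our main result requires no further approximation. The boundary $(t_a,a)$ of the late-time island lies at
\begin{equation}
t_a=t_b,\qquad a-\rh=\rh\left(\frac{\ceff(b)}{6(D-2)\SBH}\right)^{2}e^{-2\kappa x_b},
\label{position}
\end{equation}
to leading order in $1/\SBH$. The function $\ceff(b)$ is non-increasing, and for free fields
\begin{equation}
\boxed{\ \ceff(\infty)=\sum_j\int_{-\infty}^{\infty}ds\;w_j(s)\,\Big|\cT_j\Big(\kappa s+\frac{i\kappa}{2}\Big)\Big|^2\ }
\label{main}
\end{equation}
with the probability densities
\begin{equation}
w_j(s)=\frac{3\pi}{2}\,\frac{s^2+\frac14}{\cosh^2\pi s}\quad\text{(bosons)},\qquad w_j(s)=\frac{3\pi s^2}{\sinh^2\pi s}\quad\text{(fermions)}.
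\label{weights}
\end{equation}
The amplitude in eq.~\eqref{main} is determined by the greybody factor,
\begin{equation}
\Big|\cT_j\Big(\kappa s+\frac{i\kappa}{2}\Big)\Big|^2=\exp\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,\frac{\log\gamma_j(\kappa\nu)}{(\nu-s)^2+\frac14}.
\label{poisson}
\end{equation}
The large-$b$ result of ref.~\cite{HIM} follows from setting $\gamma_j=1$ for the s-waves and $\gamma_j=0$ for all other channels.

Our strategy rests on the fact that the island is fixed by the gradient of the entropy at the bifurcation surface. This gradient can be computed along the horizons, where every channel is chiral. We write the mutual information as an integral of classical Gaussian mutual informations, a form of the resolvent representation used in refs.~\cite{CH,LX,ACHP}. The gradient then becomes a linear prediction problem, which we solve by the classical spectral factorization method \cite{DM}.

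Section~\ref{sec:no} treats the configuration without an island. Section~\ref{sec:with} derives eqs.~\eqref{position} and \eqref{main}. Section~\ref{sec:evap} extends the computation to evaporating black holes, and section~\ref{sec:times} discusses the Page and scrambling times.

\section{No island, linear growth}
\label{sec:no}

We first find the growth rate of the entropy without an island. We use the standard thermodynamic counting of entropy rates and do not estimate subleading terms. The result enters only the Page time.

Let $n=1/(e^{\omega/T_{\rm H}}\mp1)$, and let $\sS(n)=\pm(1\pm n)\log(1\pm n)-n\log n$ be the entropy of a mode. Upper signs refer to bosons. We set $d_j=1$ for a bosonic channel and $d_j=2$ for a Dirac channel, which has particles and antiparticles.

By the Araki--Lieb inequality, a change of $b$ alters the entropy by at most that of two static shells. The rate is therefore independent of $b$, and we may take $b\gg\rh$. Then $R_+$ contains the out waves with $u<t_b-x_b$ and the in waves with $v>t_b+x_b$. The region $R_-$ contains the thermofield partners of the out waves with $u<-t_b-x_b$ and of the in waves with $v>-t_b+x_b$.

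These four fields are jointly stationary along a common time axis $\tau$, equal to $u$ or $v$. To leading order, each long stretch of the axis contributes its length times the entropy density of the fields present there (Szeg\H o's limit theorem). For $|\tau|>t_b+x_b$ a field appears together with its own partner, and the density vanishes. The only other stretch that grows with time is $|\tau|<t_b-x_b$. It contains the out waves and the partners $\tilde a_{\rm in}$ of the in waves.

Both of these have occupation number $n$, and eq.~\eqref{scat} gives $|\langle a_{\rm out}\tilde a_{\rm in}\rangle|^2=(1-\gamma_j)\,n(1\pm n)$. A Bogoliubov transformation turns the pair into two independent modes with equal occupation $\lambda_j$, where $(\lambda_j\pm\frac12)^2=(n\pm\frac12)^2\mp(1-\gamma_j)n(1\pm n)$. That is,
\begin{equation}
\lambda_j(1\pm\lambda_j)=\gamma_j\,n(1\pm n).
\end{equation}
Relations of this form are familiar from quenches across defects \cite{defect}. The stretch grows at rate $2$ and carries the entropy $2\sS(\lambda_j)$ per mode, so
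\begin{equation}
S\simeq\frac{c_{\rm Page}}{3}\,\kappa t_b,\qquad c_{\rm Page}=\frac{12}{\kappa}\sum_jd_j\int_0^\infty\frac{d\omega}{2\pi}\,\sS(\lambda_j).
\label{growth}
\end{equation}
A transparent channel contributes $1$ to $c_{\rm Page}$, in agreement with ref.~\cite{HIM}.

\section{The island and its effective central charge}
\label{sec:with}

\subsection{Radiation at any distance}
\label{sec:any}

This subsection applies to any matter theory with time-reflection symmetry. Let $L$ be the part of a Cauchy slice to the left of the sphere $(U,V)$ that bounds the island on the right. By assumption (ii) and the purity of the global state, the generalized entropy is twice
\begin{equation}
S_{\rm gen}(U,V)=\SBH\left[1-(D-2)UV+O(U^2V^2)\right]+S(L\cup R_+).
\label{Sgen}
\end{equation}
Write $S(L\cup R_+)=S(L)+S(R_+)-I(L:R_+)$. The entropy $S(L)$ is constant along the horizons, because they are orbits of the Killing flow. The gradient at $U=V=0$ therefore comes from the mutual information alone.

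Since $R_+$ has infinite volume, we approximate it by an increasing sequence of finite subsystems. Only differences of $I(L:R_+)$ between two positions of the sphere are needed. They are conditional mutual informations, so by strong subadditivity they increase along the sequence.

The Killing flow rescales $U$ and $V$, and time reflection exchanges $U$ with $-V$. Hence a single function of $b$ determines the gradient at the origin:
\begin{equation}
-\partial_UI=\frac{\ceff(b)}{6}\,e^{\kappa u_b},\qquad \partial_VI=\frac{\ceff(b)}{6}\,e^{-\kappa v_b}.
\label{cdef}
\end{equation}
This defines $\ceff(b)$. It is non-negative, because decreasing $U$ enlarges $L$.

Now increase $b$ at fixed $u_b$. The domain of dependence $\{u<u_b,\ v>v_b\}$ of $R_+$ shrinks. For $L\subset L'$ and $R'\subset R$, strong subadditivity states that
\begin{equation}
I(L':R')-I(L:R')\le I(L':R)-I(L:R).
\end{equation}
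It follows that \emph{$\ceff(b)$ is non-increasing in $b$}. This combination of boost symmetry and strong subadditivity is modelled on the entropic $c$-theorem \cite{ctheorem}.

The area term in eq.~\eqref{Sgen} has a non-degenerate critical point at the origin. The matter term has a continuous gradient of order $G_{\rm N}^0$. For large $\SBH$, Brouwer's fixed point theorem then gives an extremum near the origin, and every extremum in a small fixed neighbourhood satisfies
\begin{equation}
V=\frac{\big(\ceff(b)+o(1)\big)\,e^{\kappa u_b}}{6(D-2)\SBH},\qquad -U=\frac{\big(\ceff(b)+o(1)\big)\,e^{-\kappa v_b}}{6(D-2)\SBH}.
\label{UV}
\end{equation}
The ratio and the product of these equations give eq.~\eqref{position}. The entropy with the island is $2\SBH+O(G_{\rm N}^0)$, independent of time.

\subsection{Free fields on the horizon}
\label{sec:horizon}

We now compute $\partial_UI$ along $V=0$ for a single channel. Using the Killing flow we set $u_b=0$, so that $U_b=-1$.

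For an operator $X$ linear in the field and a real number $s$, define the positive form
\begin{equation}
Q_s(X)=e^{\pi s}\langle XX^\dagger\rangle+e^{-\pi s}\langle X^\dagger X\rangle .
\end{equation}
For a Dirac channel, $X$ is linear in $\psi$. Appendix~\ref{app:gauss} shows that, if $R$ consists of finitely many modes,
\begin{equation}
I(L:R)=\int d\mu(s)\,\log\frac{\det_RQ_s}{\det_RN},\qquad N(X)=\inf_{Y\in L}Q_s(X-Y),
\label{MI}
\end{equation}
where the determinants are those of the forms restricted to $R$, and
\begin{equation}
d\mu=\frac{\pi\,ds}{4\cosh^2\pi s}\quad\text{(bosons)},\qquad d\mu=\frac{\pi\,ds}{2\sinh^2\pi s}\quad\text{(fermions)}.
\label{mu}
\end{equation}

On $V=0$ the channel reduces to a chiral field $\chi(U)$ of weight $h$. For bosons $\chi=\partial_U\phi$ and $h=1$, while for fermions $h=\frac12$. The Hartle--Hawking state restricts to the vacuum of $U$ translations \cite{KW}. The in waves are uncorrelated with $\chi$ and are purified by their partners in the left exterior. When the sphere is at $(U,0)$, the region $L$ is generated by these partners and by $\chi(U')$ with $U'>U$.

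For $\chi(g)=\int dU\,g\,\chi$ and $\tilde g(k)=\int dU\,g\,e^{-ikU}$ we have, in a suitable normalization,
\begin{equation}
Q_s=\int\frac{dk}{2\pi}\,|k|^{2h-1}e^{\pi s\,{\rm sgn}k}\,|\tilde g(k)|^2 .
\end{equation}
The weight in this integral equals $|(ik+0)^{-\alpha}|^2$, where
\begin{equation}
\alpha=\tfrac12-h+is .
\end{equation}
Therefore $Q_s$ is the $L^2$ norm of a fractional integral of $g$:
\begin{equation}
Q_s=\int dU\,|F(U)|^2,\qquad F(U)=\frac1{\Gamma(\alpha)}\int_{-\infty}^UdU'\,(U-U')^{\alpha-1}g(U').
\label{F}
\end{equation}
The kernel is a distribution defined by continuation in $\alpha$. The multiplier $(ik+0)^{-\alpha}$ is an outer function in the lower half plane. So the test functions supported in $(U,\infty)$ are mapped onto a dense subspace of $L^2(U,\infty)$. Taking the infimum in eq.~\eqref{MI} simply deletes that part of $F$:
\begin{equation}
N_U(X)=\int_{-\infty}^UdU'\,|F(U')|^2+N_{\rm in}(X).
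\label{NU}
\end{equation}
Here $F$ is built from the up component of $X$, and the contribution $N_{\rm in}$ of the in component does not depend on $U$. For $X\in R_+$, causality confines the up test function to $U<-1$, so $F$ is smooth for $U>-1$.

By eq.~\eqref{NU}, the matrix $\partial_UN_U$ has rank one. Consequently
\begin{equation}
-\partial_UI=\int d\mu(s)\,k_s(U),\qquad k_s(U)=\partial_U\log\det{}_RN_U=\sup_{X\in R}\frac{|F(U)|^2}{N_U(X)} .
\label{k}
\end{equation}
The supremum increases with $R$. By monotone convergence, the $U$-integral of eq.~\eqref{k} holds for the whole of $R_+$, with $k_s$ defined by the supremum.

To evaluate it at $U=0$ we use the Killing frequency $\nu=\omega/\kappa$. The Fourier transform of the test function in Killing time is
\begin{equation}
\hat g(\nu)=\int_0^\infty dy\,y^{i\nu-h}g(-y).
\end{equation}
Comparing with eq.~\eqref{F}, the derivatives of $F$ at the origin are
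\begin{equation}
F^{(m)}(0)=\frac{\hat g(\nu_m)}{\Gamma(\alpha-m)},\qquad \nu_m=s+i\big(m+\tfrac12\big).
\label{Fm}
\end{equation}
Euler's beta integral gives
\begin{equation}
\int_0^\infty dy\,y^{i(\nu-s)-\frac12}F(-y)=\frac{\Gamma(\frac12+i(\nu-s))}{\Gamma(1-h+i\nu)}\,\hat g(\nu).
\end{equation}
By Plancherel's theorem, the first term of $N_0$ is $\int\frac{d\nu}{2\pi}\,m_s|\hat g|^2$, where
\begin{equation}
m_s(\nu)=|O_s(\nu)|^2,\qquad O_s(\nu)=\frac{\Gamma(\frac12-i(\nu-s))}{\Gamma(1-h-i\nu)}.
\label{O}
\end{equation}
Explicitly, $m_s=\nu\sinh\pi\nu/\cosh\pi(\nu-s)$ for bosons and $m_s=\cosh\pi\nu/\cosh\pi(\nu-s)$ for fermions.

At each Killing frequency, the in waves and their partners are in the same thermofield state as the two halves $U<0$ and $U>0$ of $\chi$. Hence $N_{\rm in}$ has the same weight, and
\begin{equation}
N_0(X)=\int\frac{d\nu}{2\pi}\,m_s(\nu)\left(|\hat g_{\rm up}|^2+|\hat g_{\rm in}|^2\right).
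\label{N0}
\end{equation}
Together with eqs.~\eqref{cdef}, \eqref{k} and \eqref{Fm}, this gives an exact variational formula for every $b$:
\begin{equation}
\ceff(b)=6\sum_j\int\frac{d\mu(s)}{|\Gamma(\alpha)|^2}\ \sup_{X\in R_+}\frac{|\hat g_{\rm up}(s+\frac i2)|^2}{N_0(X)} .
\label{variational}
\end{equation}

We still have to check that $k_s(U)$ is continuous, so that it can be evaluated at $U=0$. The estimate needed for this will also solve the variational problem at large $b$. Let $H^2$ be the Hardy space of functions $G(\nu)=\int_0^\infty dw\,\rho(w)e^{i\nu w}$, with $\|G\|^2=\int\frac{d\nu}{2\pi}|G|^2=\int dw\,|\rho|^2$. The Cauchy--Schwarz inequality and its case of equality give
\begin{equation}
\sup_{G\in H^2}\frac{|G(s+\frac i2)|^2}{\|G\|^2}=\int_0^\infty dw\,e^{-w}=1 .
\label{CS}
\end{equation}
The function $O_s$ is analytic and zero-free in the open upper half plane. It behaves as a power at infinity and has at most a simple zero on the real axis, so it is outer. As $g$ runs over the test functions supported in $U<-1$, the product $G=O_s\hat g$ therefore runs over a dense subspace of $H^2$ \cite{DM}. Since $O_s(\nu_m)=m!/\Gamma(1+\bar\alpha+m)$, eq.~\eqref{Fm} gives
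\begin{equation}
|F(0)|=|\alpha|\,\big|G(s+\tfrac i2)\big|,\qquad \int_{-\infty}^0dU\,|F|^2=\|G\|^2 .
\label{FG}
\end{equation}

Dropping $N_{\rm in}$, and translating and rescaling $U$, we obtain
\begin{equation}
k_s(U)\le\frac{|\alpha|^2}{1+U}.
\label{bound}
\end{equation}
This also bounds $\partial_U\log N_U(X)$ for every $X$. The same argument with $m=1$ in eq.~\eqref{Fm} bounds $|F'(U)|^2/N_U(X)$. The ratios in eq.~\eqref{k} are thus equicontinuous in $U$, and $k_s(U)$ is continuous. The bound \eqref{bound} is integrable against $d\mu$, so eq.~\eqref{k} holds pointwise for $U>-1$.

\subsection{Radiation at infinity}
\label{sec:infinity}

Send $b\to\infty$ at fixed $u_b=0$. Appendix~\ref{app:limit} shows that the supremum in eq.~\eqref{variational} converges to the supremum over the out waves with $u<0$. Let $\hat g$ be the transform of the test function of such a wave. By eq.~\eqref{scat},
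\begin{equation}
\hat g_{\rm up}=\cT_j\,\hat g,\qquad \hat g_{\rm in}=\cR_j\,\hat g .
\end{equation}
The barrier cancels from the denominator \eqref{N0}, because $|\cT_j|^2+|\cR_j|^2=1$. So $N_0=\|G\|^2$, where $G=O_s\hat g$ is again dense in $H^2$.

The barrier does not cancel from the numerator. Since $\cT_j$ is analytic in the upper half plane, it multiplies $F(0)$ by its value at $\nu=s+\frac i2$. Eqs.~\eqref{CS} and \eqref{FG} now give
\begin{equation}
\lim_{b\to\infty}k_s(0)=|\alpha|^2\,\Big|\cT_j\Big(\kappa s+\frac{i\kappa}2\Big)\Big|^2 .
\end{equation}
The convergence is monotonic, and $\ceff(b)$ is finite by assumption (iii). We may therefore take the limit under the sum and the integral. Since $6|\alpha|^2d\mu=w_j(s)\,ds$, the result is eq.~\eqref{main}. Appendix~\ref{app:T} derives eq.~\eqref{poisson} and verifies directly that the sum converges.

We can check the formula in two ways. First, the integrals
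\begin{equation}
\int\frac{s^2\,ds}{\sinh^2\pi s}=\frac1{3\pi},\qquad\int\frac{s^2\,ds}{\cosh^2\pi s}=\frac1{6\pi},\qquad\int\frac{ds}{\cosh^2\pi s}=\frac2\pi
\end{equation}
show that both weights \eqref{weights} integrate to $1$. A transparent channel thus has $\ceff=1$, as conformal field theory requires.

Second, consider a Dirac fermion with an interface of constant transmission probability $\gamma$. Ref.~\cite{KMM} finds that the interface corrects the entropy of a nearly symmetric interval $[-L_-,L_+]$ by $-\frac16(1-\gamma)\epsilon^2+O(\epsilon^4)$, where $\epsilon=(L_--L_+)/(L_-+L_+)$. A conformal map to the thermal state, with the interface at $x=0$, gives $\epsilon\simeq e^{-\kappa x_b}-e^{\kappa x_a}$. The coefficient of $e^{\kappa(x_a-x_b)}$ in the entropy then changes from $-\frac13$ to $-\frac\gamma3$. This means $\ceff(\infty)=\gamma$, which is what eq.~\eqref{main} gives.

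Several consequences follow.
\begin{itemize}
\item Every channel contributes a strictly positive amount. Hence $\ceff(b)\geq\ceff(\infty)>0$, and the island extends strictly outside the horizon for every $b$.
\item By eq.~\eqref{poisson}, raising any greybody factor on any range of frequencies moves the island outward. This establishes the monotonicity conjectured in ref.~\cite{KMM} for the eternal black hole with distant radiation, and for arbitrary frequency dependence.
\item The error of the s-wave approximation does not vanish as $b\to\infty$. For a scalar in $D=4$, the s-wave contributes at most $2^{-5/4}<0.43$ to $\ceff(\infty)$, rather than $1$ (appendix~\ref{app:T}). The higher partial waves also contribute at order $b^0$.
\item The two regimes of ref.~\cite{HIM} are the two ends of one monotonic function. In $D=4$, a slab entropy $-\kappa_0c\,{\rm Area}/({\rm width})^2$ corresponds to $\ceff(b)\simeq6\pi\kappa_0c\,\rh/(b-\rh)$. With this value, eq.~\eqref{position} reproduces the near-horizon result of refs.~\cite{HIM,BP}.
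\end{itemize}

\section{Evaporating black holes}
\label{sec:evap}

We now take the matter in the Unruh state, and let $R$ be the radiation that reaches future null infinity before $u=0$. In place of assumption (ii) we adopt the adiabatic approximation of refs.~\cite{Penington,HKLT}. The extremal surface lies near the horizon, about a scrambling time in the past. There the ingoing and outgoing contributions separate at leading order:
\begin{equation}
S_{\rm gen}=\SBH(v)\left[1-(D-2)\,Ue^{\kappa v}\right]+Jv+\Sigma(U),
\label{adiabatic}
\end{equation}
\begin{equation}
\frac{d\SBH}{dv}=-\sum_jd_j\int_0^\infty\!\frac{d\omega}{2\pi}\,\frac{\omega\gamma_jn}{T_{\rm H}},\qquad J=\sum_jd_j\int_0^\infty\!\frac{d\omega}{2\pi}\left[\sS(n)-\sS\big((1-\gamma_j)n\big)\right].
\end{equation}
The rate $J$ is the deficit of the ingoing entropy flux relative to the Hartle--Hawking state, in which the term $Jv$ is absent. The function $\Sigma(U)$ is the entropy of $R$ together with the modes $\chi(U')$, $U'>U$. It is the only unknown in eq.~\eqref{adiabatic}, and we now compute it exactly.

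The chiral vacuum is translation invariant, so $\Sigma(U)=-I(L:R)$ up to a constant. Eqs.~\eqref{MI} and \eqref{NU} still apply. The only change is that the in waves are now in their vacuum. Their weight in eq.~\eqref{N0} becomes $q_s=|\nu|^{2h-1}e^{\pi s\,{\rm sgn}\nu}$. An out wave then has the weight $\gamma_jm_s+(1-\gamma_j)q_s=m_s|E_s|^2$, where
\begin{equation}
|E_s(\nu)|^2=1+(1-\gamma_j)\,n\left(e^{2\pi s\,{\rm sgn}\nu}\pm1\right)
\end{equation}
and $n$ is evaluated at $\omega=\kappa|\nu|$. We choose $E_s$ to be the outer function with this modulus. Up to a constant phase, the ratio $\tau_s=\cT_j/E_s$ is
\begin{equation}
\tau_s(\nu)=\exp\int_{-\infty}^\infty\frac{d\nu'}{2\pi i}\,\frac{1}{\nu'-\nu}\,\log\frac{\gamma_j(\kappa\nu')}{|E_s(\nu')|^2},\qquad{\rm Im}\,\nu>0 .
\end{equation}

Now $G=O_sE_s\hat g$ is dense in $H^2$, and $N_0=\|G\|^2$. Put $z=e^{-w}$ and $\tilde\rho(z)=\rho(w)e^{isw+w/2}$. Then $\|G\|$ is the norm of $\tilde\rho$ in $L^2(0,1)$, and $G(\nu_m)=\int_0^1dz\,z^m\tilde\rho(z)$. Summing the Taylor series \eqref{Fm} gives
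\begin{equation}
F(U)=\int_0^1dz\,\varphi_s(Uz)\,\tilde\rho(z),\qquad \varphi_s(z)=\sum_{m=0}^\infty\frac{\Gamma(1+\bar\alpha+m)}{(m!)^2\,\Gamma(\alpha-m)}\,\tau_s(\nu_m)\,z^m .
\end{equation}
The series converges for $|z|<1$. It continues analytically along the positive axis, as $F$ does.

For $U>0$ we have $N_U=\|\tilde\rho\|^2+\int_0^UdU'|F|^2$. Let $\Phi_{j,s}(U)$ be the integral operator on $L^2(0,1)$ with kernel $\varphi_s(Uzz')$. It is Hilbert--Schmidt, so the finite determinants in eq.~\eqref{MI} converge to a Fredholm determinant:
\begin{equation}
\boxed{\ \Sigma(U)-\Sigma(0)=\sum_j\int d\mu(s)\,\log\det\left[1+U\,\Phi_{j,s}(U)^\dagger\Phi_{j,s}(U)\right]\ }
\label{fredholm}
\end{equation}
As a check, for $\tau_s=1$ the first two coefficients of $\varphi_s$ give $\log\det=|\alpha|^2(U-\frac12U^2+\cdots)$. This matches the conformal result $\Sigma=\frac16\log(1+U)$.

Extremizing eq.~\eqref{adiabatic} over $U$ and $v$ gives
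\begin{equation}
U_a\Sigma'(U_a)=\frac{\mathcal D}{\kappa},\qquad e^{\kappa v_a}=\frac{\mathcal D}{(D-2)\,\kappa\,U_a\SBH},\qquad \mathcal D\equiv J+\frac{d\SBH}{dv}.
\label{QES}
\end{equation}
The rate $\mathcal D$ is positive, because $\sS$ is strictly concave and $\sS'(n)=\omega/T_{\rm H}$. As $\Sigma'>0$, any solution has $U_a>0$ and lies inside the horizon.

The solution is unique. By scale invariance, increasing $U$ in the product $Uk_s(U)$ is equivalent to collecting radiation up to a later time. This enlarges $R$ and cannot decrease the supremum \eqref{k}. Thus $Uk_s(U)$ is non-decreasing. It is also analytic and non-constant, so it is strictly increasing, and so is $U\Sigma'(U)$.

Existence is known \cite{Penington}, and can be seen from the counting of section~\ref{sec:no}. The function $\kappa U\Sigma'$ vanishes at $U=0$. At large $U$ it tends to the flux of mutual information between the radiation and its interior partners, which is $\sS(n)+\sS(\gamma_jn)-\sS((1-\gamma_j)n)$ per mode (cf.\ ref.~\cite{Casini}). This flux exceeds $\mathcal D$.

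Eqs.~\eqref{fredholm} and \eqref{QES} therefore determine the extremal surface from the greybody factors alone. For $c$ transparent channels, $\mathcal D=c\kappa/24$, and we recover the known value $U_a=1/3$ \cite{Penington}.

\section{Page time and scrambling time}
\label{sec:times}

For the eternal black hole, the entropy is the smaller of the linear growth \eqref{growth} and the plateau $2\SBH$. The two meet at
\begin{equation}
t_{\rm Page}\simeq\frac3\pi\,\frac{\SBH}{c_{\rm Page}\,T_{\rm H}}.
\end{equation}

A signal sent inward from $r=b$ lies in the island once a time $x_b-x_a$ has passed. Identifying this with the scrambling time \cite{HP,HIM}, eq.~\eqref{position} gives
\begin{equation}
t_{\rm scr}=\frac1{2\pi T_{\rm H}}\log\frac{6(D-2)\SBH}{\ceff(b)}+2x_b ,
\end{equation}
up to terms that vanish as $\SBH\to\infty$. For the evaporating black hole, the corresponding delay between advanced and retarded time is
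\begin{equation}
-v_a=\frac1{2\pi T_{\rm H}}\log\frac{(D-2)\,\kappa\,U_a\SBH}{\mathcal D}.
\end{equation}

The single constant $c$ of the s-wave approximation is thus replaced by different functionals of the greybody factors. The Page time depends on $c_{\rm Page}$, which is an integral over real frequencies. The island depends on $\ceff$, which probes transmission at complex frequency.

Some questions remain open. At finite $b$ we have the variational formula \eqref{variational} but no closed form. We have considered only the saddle near the horizon, and have not compared it with more complicated islands. We have also left out gravitons, because their entropy in a bounded region needs a separate definition. If it is defined through the Regge--Wheeler and Zerilli fields, they enter eq.~\eqref{main} as further bosonic channels.

\appendix

\section{Mutual information of Gaussian states}
\label{app:gauss}

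We derive eq.~\eqref{MI}, starting with finitely many modes.

For fermions with correlation matrix $C$ in an orthonormal basis, $Q_s=e^{\pi s}C+e^{-\pi s}(1-C)$. Put $\lambda=1/(e^{2\pi|s|}-1)$. Then $Q_s$ is proportional to $C+\lambda$ for $s>0$ and to $1-C+\lambda$ for $s<0$, and $|d\lambda|=d\mu$. For each eigenvalue $p$ of $C$,
\begin{equation}
\int_0^\Lambda d\lambda\,\log\left[(p+\lambda)(1-p+\lambda)\right]=\sS(p)+{\rm const}(\Lambda)+O(1/\Lambda).
\end{equation}

For bosons, let $p_k+\frac12$ be the symplectic eigenvalues, and put $z=\frac12\tanh\pi s$, so that $d\mu=\frac12dz$. In a canonical basis, $\det Q_s$ equals $\prod_k[(p_k+\frac12)^2-z^2]$ times a factor $(2\cosh\pi s)^2$ per mode. For each mode,
\begin{equation}
\frac12\int_{-1/2}^{1/2}dz\,\log\left[(p+\tfrac12)^2-z^2\right]=\sS(p)-1 .
\end{equation}

In both cases the entropy is $\int d\mu\,\log\det Q_s$, up to a term proportional to the number of modes. That term cancels in the mutual information, which leaves
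\begin{equation}
I(L:R)=\int d\mu\,\log\frac{\det_LQ_s\,\det_RQ_s}{\det_{L\cup R}Q_s}.
\end{equation}
The Schur complement formula $\det_{L\cup R}Q_s=\det_LQ_s\,\det_RN$ gives eq.~\eqref{MI}.

If $L$ has infinitely many modes, the mutual information is the limit over an increasing sequence of finite subsystems that generate $L$ \cite{OP}. Along this sequence $N$ decreases to its value for the full $L$. So eq.~\eqref{MI} persists by monotone convergence.

\section{The limit of distant radiation}
\label{app:limit}

Fix a channel and a value of $s$. Let $B_b$ be the closure, in the norm \eqref{N0}, of the linear operators in $R_+$ at $u_b=0$. These subspaces decrease with $b$. By eq.~\eqref{bound}, $F(0)$ is a bounded linear functional on each of them, and $k_s(0)$ is its squared norm. Projections onto decreasing subspaces converge strongly, so $k_s(0)$ tends to the squared norm on $\bigcap_bB_b$.

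We must show that this intersection equals the closure $B_\infty$ of the out waves with $u<0$. Such a wave is a limit of operators with $u<0$ and $v\to+\infty$. These eventually lie in the domain of dependence of $R_+$, for any $b$. Hence $B_\infty\subset B_b$.

Conversely, let $X$ lie in every $B_b$. The scattering matrix is unitary at each frequency, so eq.~\eqref{N0} has the same form in terms of $\hat g_{\rm out}$ and $\hat g_{\rm down}$. The (anti)commutator of $X$ with an out or down wave with smooth, compactly supported test function $g'$ is proportional to $\int d\nu\,\nu^{2h-1}\,\overline{\hat g'}\,\hat g$. This pairing is continuous in the norm \eqref{N0}, because $\nu^{4h-2}/m_s$ grows at most linearly and is bounded near $\nu=0$.

The region $\{u>0,\ v<v_b\}$ is spacelike to $R_+$, and $v_b$ is arbitrarily large. So $X$ (anti)commutes with all down waves and with the out waves at $u>0$. It follows that $\hat g_{\rm down}=0$, and that $\nu^{2h-1}\hat g_{\rm out}$ is the transform of a distribution supported in $u\le0$. The factor
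\begin{equation}
\frac{O_s(\nu)}{\nu^{2h-1}}\propto\frac{\Gamma(\frac12-i(\nu-s))}{\Gamma(h-i\nu)}
\end{equation}
is analytic and polynomially bounded in the closed upper half plane. Multiplication by it preserves this support. Thus $O_s\hat g_{\rm out}$, which is square integrable, belongs to $H^2$. By the density statement below eq.~\eqref{CS}, $X\in B_\infty$.

\section{Transmission at complex frequency}
\label{app:T}

The barriers in eq.~\eqref{wave} are, for angular momentum $\ell$,
\begin{align}
\cV_{\rm scalar}&=f\left[\frac{\ell(\ell+D-3)}{r^2}+\frac{(D-2)(D-4)f}{4r^2}+\frac{(D-2)f'}{2r}\right],\\
\cV_{\rm Maxwell}&=f\,\frac{\ell(\ell+1)}{r^2}\quad(\ell\geq1),\qquad W=\Big(\ell+\frac{D-2}2\Big)\frac{\sqrt f}{r}.
\end{align}
We use the standard properties of their transmission amplitudes. The Jost function $1/\cT_j$ is analytic in the upper half plane and tends to $1$ at infinity. It has no zeros there, because there are no bound states. On the real axis, $\gamma_j$ is even and vanishes only at $\omega=0$, as a power. So $\cT_j$ is outer, and $\log|\cT_j|$ is the Poisson integral of its boundary values. This is eq.~\eqref{poisson}.

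Symmetrizing the kernel of eq.~\eqref{poisson} in $\nu$, with $A=\nu^2+\frac14\geq\frac14$, gives
\begin{equation}
\frac{A+s^2}{(A+s^2)^2-4s^2\nu^2}\ \ge\ \frac1{A+s^2}\ \ge\ \frac1{(1+4s^2)A}.
\end{equation}
Since $\log\gamma_j\le0$, we obtain
\begin{equation}
\Big|\cT_j\Big(\kappa s+\frac{i\kappa}2\Big)\Big|^2\le\Big|\cT_j\Big(\frac{i\kappa}2\Big)\Big|^{2/(1+4s^2)} .
\label{harnack}
\end{equation}

At $\omega=i\kappa/2$, write the solution that decays toward the horizon as $e^{\kappa x/2}\eta(x)$. Then $1/\cT_j=\eta(+\infty)$. For bosons and fermions respectively, $\eta$ obeys
\begin{align}
\eta(x)&=1+\int_{-\infty}^xdx'\,\frac{1-e^{-\kappa(x-x')}}{\kappa}\,\cV_j(x')\,\eta(x'),\label{volterra}\\
\eta(x)&=1+\int_{-\infty}^xdx'\,W_j(x')\int_{-\infty}^{x'}dx''\,e^{-\kappa(x'-x'')}\,W_j(x'')\,\eta(x'').
\end{align}
Every term in the iteration of these equations is positive. Restrict the integrals to a fixed interval, on which $\cV_j$ and $W_j^2$ are at least a constant times $\ell^2$. This gives $\eta(+\infty)\ge\cosh(\delta\ell)$ for some $\delta>0$.

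The degeneracies grow as $\ell^{D-3}$. By eq.~\eqref{harnack}, the sum over $j$ at fixed $s$ is at most a constant times $(1+4s^2)^{D-2}$. The weights \eqref{weights} decay exponentially, so eq.~\eqref{main} converges.

Finally, for the scalar s-wave in $D=4$ we have $\int\cV\,dx=\int_{\rh}^\infty dr\,\rh/r^3=\kappa$. The first iteration of eq.~\eqref{volterra} gives $\eta(+\infty)\ge2$. The function $4^{-1/(1+\xi)}$ is concave for $\xi\geq0$, because $\log4<2$. The bosonic weight has $\int ds\,w\,4s^2=3/5$. By Jensen's inequality, the s-wave contributes at most $4^{-5/8}=2^{-5/4}$ to $\ceff(\infty)$.

\begin{thebibliography}{99}
\bibitem{Page} D.~N.~Page, \emph{Information in black hole radiation}, hep-th/9306083.
\bibitem{Penington} G.~Penington, \emph{Entanglement wedge reconstruction and the information paradox}, arXiv:1905.08255; greybody factors are treated in section 2.4.
\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, \emph{The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole}, arXiv:1905.08762.
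\bibitem{AMMZ} A.~Almheiri, R.~Mahajan, J.~Maldacena and Y.~Zhao, \emph{The Page curve of Hawking radiation from semiclassical geometry}, arXiv:1908.10996.
\bibitem{AMM} A.~Almheiri, R.~Mahajan and J.~Maldacena, \emph{Islands outside the horizon}, arXiv:1910.11077.
\bibitem{replica} G.~Penington, S.~H.~Shenker, D.~Stanford and Z.~Yang, arXiv:1911.11977; A.~Almheiri, T.~Hartman, J.~Maldacena, E.~Shaghoulian and A.~Tajdini, arXiv:1911.12333.
\bibitem{HIM} K.~Hashimoto, N.~Iizuka and Y.~Matsuo, \emph{Islands in Schwarzschild black holes}, arXiv:2004.05863.
\bibitem{Matsuo} Y.~Matsuo, \emph{Islands and stretched horizon}, arXiv:2011.08814.
\bibitem{BP} R.~Bousso and G.~Penington, \emph{Islands far outside the horizon}, arXiv:2312.03078.
\bibitem{He} S.~He, Y.~Sun, L.~Zhao and Y.-X.~Zhang, \emph{The universality of islands outside the horizon}, arXiv:2110.07598.
\bibitem{finder} R.~Bousso and A.~Shahbazi-Moghaddam, \emph{Island finder and entropy bound}, arXiv:2101.11648.
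\bibitem{apologia} S.~Antonini, C.-H.~Chen, H.~Maxfield and G.~Penington, \emph{An apologia for islands}, arXiv:2506.04311.
\bibitem{AMS} A.~Almheiri, R.~Mahajan and J.~E.~Santos, \emph{Entanglement islands in higher dimensions}, arXiv:1911.09666.
\bibitem{HKLT} T.~J.~Hollowood, S.~P.~Kumar, A.~Legramandi and N.~Talwar, \emph{Grey-body factors, irreversibility and multiple island saddles}, arXiv:2111.02248.
\bibitem{KMM} J.~Kruthoff, R.~Mahajan and C.~Murdia, \emph{Free fermion entanglement with a semitransparent interface: the effect of graybody factors on entanglement islands}, arXiv:2106.10287.
\bibitem{scattering} J.~Dimock and B.~S.~Kay, Annals Phys.\ 175 (1987) 366; J.-P.~Nicolas, Ann.\ Inst.\ H.~Poincar\'e Phys.\ Th\'eor.\ 62 (1995) 145.
\bibitem{Geng} H.~Geng et al., \emph{Inconsistency of islands in theories with long-range gravity}, arXiv:2107.03390.
\bibitem{CH} H.~Casini and M.~Huerta, \emph{Reduced density matrix and internal dynamics for multicomponent regions}, arXiv:0903.5284.
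\bibitem{LX} R.~Longo and F.~Xu, \emph{Relative entropy in CFT}, arXiv:1712.07283.
\bibitem{ACHP} R.~E.~Arias, H.~Casini, M.~Huerta and D.~Pontello, \emph{Entropy and modular Hamiltonian for a free chiral scalar in two intervals}, arXiv:1809.00026.
\bibitem{DM} H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press (1976).
\bibitem{defect} V.~Eisler and I.~Peschel, arXiv:1205.4331; L.~Capizzi and V.~Eisler, arXiv:2209.03297.
\bibitem{ctheorem} H.~Casini and M.~Huerta, \emph{A finite entanglement entropy and the c-theorem}, hep-th/0405111.
\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Phys.\ Rept.\ 207 (1991) 49.
\bibitem{Casini} H.~Casini, \emph{Entropy localization and extensivity in the semiclassical black hole evaporation}, arXiv:0712.0403.
\bibitem{HP} P.~Hayden and J.~Preskill, arXiv:0708.4025; Y.~Sekino and L.~Susskind, arXiv:0808.2096.
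\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer (1993).
\end{thebibliography}

\end{document}
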